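\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\newtheorem*{repA}{Theorem A}
\newtheorem*{repB}{Theorem B}
\newtheorem*{repC}{Theorem C}
\newtheorem*{repD}{Corollary D}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\QH}{\widetilde{QH}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{On infinitely generated subgroups of one-relator groups}
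\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no one-relator group contains a nonabelian simple group. Using recent structure theorems of Kharlampovich and Miasnikov, we show more generally that every subgroup of a one-relator group, finitely generated or not, is either metabelian or SQ-universal. As an application, every non-metabelian subgroup has infinite-dimensional second bounded cohomology.
\end{abstract}

\subjclass[2020]{Primary 20F05, Secondary 20E07, 20E08, 20F65}

\maketitle

\tableofcontents

\section{Introduction}

A single defining relation places strong restrictions on the subgroups of a group. Karrass and Solitar~\cite{KS71} proved in 1971 that a subgroup of a one-relator group is solvable unless it contains a free group of rank two. By a theorem of Brodskii~\cite{Br84} and Howie~\cite{Ho82}, a torsion-free one-relator group is \emph{locally indicable}: each of its nontrivial finitely generated subgroups maps onto $\Z$. Such a group therefore has no finitely generated simple subgroups.

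P.~M.~Neumann~\cite{Neu73} conjectured that every non-solvable one-relator group $G$ is \emph{SQ-universal}, meaning that every countable group embeds in a quotient of $G$. Sacerdote and Schupp~\cite{SS74} proved this for presentations with at least three generators. Button and Kropholler~\cite{BK16}, building on work of Minasyan and Osin~\cite{MO15}, reduced the conjecture to mapping tori of free group endomorphisms. Nyberg-Brodda~\cite[Theorem~B]{NB26} recently completed the proof, and showed that every \emph{finitely generated} subgroup of a one-relator group is solvable or SQ-universal.

These results leave open what the infinitely generated subgroups can be, and even whether they can be simple. A locally indicable group can be simple, as the commutator subgroup of Thompson's group $F$ shows. A directed union of SQ-universal groups can also be simple, since every countable group embeds in a simple group. In this paper we settle both questions, simplicity and SQ-universality, for arbitrary subgroups.

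Throughout, a \emph{one-relator group} is a group $\langle X\mid r=1\rangle$ with $X$ finite or countable.

\begin{theor}\label{thm:A}
Let $H$ be a simple subgroup of a one-relator group. Then $H$ is cyclic of prime order.
\end{theor}

One cannot prove Theorem~\ref{thm:A} by looking for finite or abelian quotients of $H$.

\begin{ex}\label{ex:BG}
Let $G=\langle a,t\mid (tat^{-1})a(tat^{-1})^{-1}=a^2\rangle$ be Baumslag's group~\cite{Ba69}, and put $a_i=t^iat^{-i}$. The normal closure of $a$ is
\[
H=\langle a_i\ (i\in\Z)\mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2\ (i\in \Z)\rangle,
\]
which is perfect. Suppose that $a_i$ is nontrivial in a finite quotient of $H$. Then so is $a_{i+1}$, and the least prime dividing the order of $a_{i+1}$ is smaller than the least prime dividing the order of $a_i$. This cannot continue indefinitely, so $H$ has no nontrivial finite quotients.
\end{ex}

Nevertheless, the group in Example~\ref{ex:BG} has a large supply of infinite quotients, because Neumann's alternative holds for all subgroups.

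\begin{theor}\label{thm:B}
Every subgroup of a one-relator group is either metabelian or SQ-universal.
\end{theor}

Theorem~\ref{thm:B} comes from a more precise statement. A \emph{generalized Baumslag--Solitar group}, or \emph{GBS group}, is the fundamental group of a \emph{finite} graph of groups whose vertex and edge groups are all infinite cyclic. A group is \emph{acylindrically hyperbolic} if it admits a non-elementary acylindrical action on a Gromov-hyperbolic space~\cite{Os16}.

\begin{theor}\label{thm:C}
Let $H$ be a subgroup of a one-relator group. Then at least one of the following holds:
\begin{enumerate}
\item $H$ is metabelian;
\item $H$ is a GBS group;
\item $H$ is acylindrically hyperbolic;
\item $H$ maps onto a free product $P\ast Q$ of abelian groups, with $P$ nontrivial and $Q$ infinite.
\end{enumerate}
In particular, if $H$ is not finitely generated, then $H$ is metabelian or has an acylindrically hyperbolic quotient.
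\end{theor}

The fourth alternative cannot be dropped.

\begin{ex}
Let $G=\langle a,t\mid ta^3t^{-1}=a^2\rangle$. The normal closure of $a$ is
\[
H=\langle a_i\ (i\in\Z)\mid a_i^2=a_{i+1}^3\ (i\in\Z)\rangle .
\]
This group is neither metabelian nor finitely generated. It commensurates $\langle a_0\rangle$, so it is not acylindrically hyperbolic~\cite[Corollary~1.5]{Os16}. Killing the element $a_0^2=a_1^3$ maps $H$ onto the free product $\Z(2^\infty)\ast\Z(3^\infty)$ of two Pr\"ufer groups.
\end{ex}

The proof of Theorem~\ref{thm:A} runs down the Magnus hierarchy and uses only published results. Our use of Bagherzadeh's theorem to find a commensurated cyclic subgroup is taken from \cite[Section~2]{NB26}, where it is credited in part to Minasyan and Valiunas. The argument there concludes with theorems that require finite generation. We replace those steps by arguments that apply to any perfect subgroup.

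The proof of Theorem~\ref{thm:C} is short, but it depends on two recent preprints of Kharlampovich and Miasnikov~\cite{KM26a,KM26b}. What we need from them is stated in Proposition~\ref{prop:KM}. It reduces the problem to subgroups of GBS groups, and the additional ingredient is Proposition~\ref{prop:infinite} on infinite graphs of cyclic groups. Theorem~\ref{thm:B} and Corollary~\ref{cor:D} below inherit this dependence. Theorem~\ref{thm:A} does not.

Grigorchuk~\cite{Gr96} asked whether every non-amenable one-relator group has nonzero second bounded cohomology. Nyberg-Brodda answered this for all finitely generated subgroups~\cite[Theorem~C]{NB26}, and Theorem~\ref{thm:C} removes the finiteness assumption here as well. Write $\QH(H)$ for the space of homogeneous quasimorphisms $H\to\R$ modulo homomorphisms. This space embeds in $H^2_b(H;\R)$.

\begin{corol}\label{cor:D}
Let $H$ be a non-metabelian subgroup of a one-relator group. Then $\QH(H)$ is infinite-dimensional. In particular, no nontrivial subgroup of a one-relator group is uniformly perfect.
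\end{corol}

\section{Groups acting on trees and hyperbolic spaces}

All trees are simplicial, and all actions on them are without inversions. We recall the following standard facts; see~\cite{Se80,Bass93}.

\begin{lem}\label{lem:trees}
Let a group $H$ act on a tree $T$.
\begin{enumerate}
\item If every element of $H$ is elliptic, then $H$ fixes a vertex or an end of $T$.
\item If $H$ fixes an end, then the elliptic elements form the kernel of a homomorphism $H\to\Z$. This kernel is an ascending union of subgroups, each of which fixes a ray pointwise.
\item If $H$ contains a hyperbolic element, then the union $T_H$ of the axes of its hyperbolic elements is the unique minimal $H$-invariant subtree.
\end{enumerate}
\end{lem}

By the \emph{stabilizer} of a segment we always mean its pointwise stabilizer. We detect acylindrical hyperbolicity with a criterion of Minasyan and Osin~\cite[Theorem~2.1]{MO15}.

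\begin{prop}\label{prop:MO}
Let $H$ act minimally on a tree without fixing an end. If some segment has finite stabilizer, then $H$ is virtually cyclic or acylindrically hyperbolic.
\end{prop}

For example, a free product of a nontrivial group and an infinite group is acylindrically hyperbolic.

\begin{prop}\label{prop:AH}
If $H$ has an acylindrically hyperbolic quotient, then $H$ is SQ-universal and $\QH(H)$ is infinite-dimensional.
\end{prop}

\begin{proof}
For an acylindrically hyperbolic group these assertions are \cite[Theorem~8.1]{DGO17} and \cite[Theorem~7]{BF02}, combined with \cite[Theorem~1.2]{Os16}. A group with an SQ-universal quotient is SQ-universal. Pulling back along an epimorphism is injective on $\QH$, since the pullback of a function is a homomorphism only if the function is.
\end{proof}

We will use two situations in which a subgroup is acylindrically hyperbolic unless it is cyclic or lies in a specified smaller group.

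\begin{lem}\label{lem:acyl}
Let $H$ be a torsion-free group acting on a tree $T$. Suppose that, for some $k$, every segment with $k$ edges has trivial stabilizer. Then $H$ fixes a vertex, is cyclic, or is acylindrically hyperbolic.
\end{lem}

\begin{proof}
If $H$ fixes an end, then the kernel in Lemma~\ref{lem:trees}(2) is trivial, so $H$ is cyclic. If $H$ fixes neither a vertex nor an end, then Proposition~\ref{prop:MO} applies to $T_H$. Finally, a torsion-free virtually cyclic group is cyclic.
\end{proof}

\begin{lem}\label{lem:relhyp}
Let $G$ be a finitely generated torsion-free group that is hyperbolic relative to subgroups $D_1,\dots,D_m$. Then every subgroup $H\le G$ is cyclic, acylindrically hyperbolic, or conjugate into some $D_i$.
\end{lem}

\begin{proof}
We may assume that $H\ne1$ and that each $D_i$ is a proper subgroup.

Suppose that some nontrivial element of $H$ is not conjugate into any $D_i$. This element is loxodromic on the relative Cayley graph~\cite[Corollary~4.20]{Os06}, and the action on that graph is acylindrical~\cite[Proposition~5.2]{Os16}. By \cite[Theorem~1.1]{Os16}, $H$ is acylindrically hyperbolic or virtually cyclic. In the latter case it is cyclic.

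Otherwise $H$ is an infinite convergence group on the Bowditch boundary~\cite{Bo12} with no loxodromic elements, so it fixes a boundary point~\cite{Tu94}. A nontrivial element of a conjugate of $D_i$ fixes exactly one boundary point, and the stabilizer of that point is this conjugate. Hence $H$ is conjugate into some $D_i$.
\end{proof}

We can now dispose of one-relator groups with torsion.

\begin{lem}\label{lem:torsion}
Every one-relator group $G$ embeds in a finitely generated one-relator group, which can be taken torsion-free if $G$ is. If $G$ has torsion, then every subgroup of $G$ is cyclic, infinite dihedral, or acylindrically hyperbolic.
\end{lem}

\begin{proof}
Write $G=G_0\ast F$, where $G_0$ is generated by the letters occurring in the relator and $F$ is free of at most countable rank. Then $G$ embeds in $G_0\ast F_2$. This proves the first assertion.

A finitely generated one-relator group with torsion is word-hyperbolic by Newman's spelling theorem~\cite{New68}. By \cite[Theorem~1.1]{Os16}, each of its subgroups is virtually cyclic (possibly finite) or acylindrically hyperbolic. Its virtually cyclic subgroups are cyclic or infinite dihedral~\cite{KS71}.
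\end{proof}

\section{Perfect subgroups of one-relator groups}

Let $G=\langle X\mid r=1\rangle$ with $r$ cyclically reduced. A \emph{Magnus subgroup} of $G$ is a subgroup generated by a subset of $X$ that omits a letter occurring in $r$. Magnus subgroups are free by the Freiheitssatz. We need the following classical results.

\begin{prop}\label{prop:classical}
Let $G=\langle X\mid r=1\rangle$ be as above.
\begin{enumerate}
\item If $G$ is torsion-free and not free, then $G$ embeds in an HNN extension of a torsion-free one-relator group $G_1$ whose relator is shorter than $r$. Both associated subgroups are Magnus subgroups of $G_1$.
\item If $M$ is a Magnus subgroup of $G$ and $g\in G\setminus M$, then $M\cap gMg^{-1}$ is cyclic.
\item If $G$ is torsion-free, then it has cohomological dimension at most two.
\item If $r=u^n$, where $n\ge1$ and $u\ne1$ is not a proper power, then $u$ has order exactly $n$ in $G$.
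\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the Magnus--Moldavanskii decomposition and part (4) is the torsion theorem; both are in \cite[Section~IV.5]{LS77}. Part (2) is due to Bagherzadeh~\cite[Theorem~B]{Bag76}, and part (3) to Lyndon~\cite{Ly50}.
\end{proof}

The next two lemmas deal with the subgroups to which Proposition~\ref{prop:MO} will not apply.

\begin{lem}\label{lem:locfree}
A locally free group is not simple.
\end{lem}

\begin{proof}
Suppose that $H$ is locally free and simple, and let $1\ne g\in H$. Then $g^2\ne1$, so $g$ is a product of conjugates of $g^{\pm2}$. This equation holds in a finitely generated subgroup $F\le H$, which is free. Write $g=u^k$, where $k\ge 1$ and $u$ is not a proper power in $F$. By Proposition~\ref{prop:classical}(4), $u$ has order $2k$ in $F/\nc{g^2}$. Thus $g$ is nontrivial in this quotient, a contradiction.
\end{proof}

\begin{lem}\label{lem:comm}
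A perfect group $H$ of cohomological dimension at most two has no commensurated infinite cyclic subgroup.
\end{lem}

\begin{proof}
Suppose that $H$ commensurates an infinite cyclic subgroup $\langle c\rangle\le H$. For $g\in H$ choose nonzero integers $p,q$ with $gc^pg^{-1}=c^q$. The rule $g\mapsto q/p$ is a well-defined homomorphism $H\to\Q^\times$, and it is trivial because $H$ is perfect. So each element of $H$ commutes with a nontrivial power of $c$.

Express $c$ as a product of commutators, and let $K\le H$ be generated by the finitely many elements that appear. Then $1\ne c\in[K,K]$, and some nontrivial power $z$ of $c$ is central in $K$.

By a theorem of Bieri~\cite[Corollary~8.9]{Bi81}, a nonabelian group of cohomological dimension at most two with nontrivial center has free commutator subgroup. The free group $[K,K]$ contains the central element $z\ne 1$, so it is infinite cyclic. Conjugation by $K$ fixes $z$, and hence fixes $[K,K]$ pointwise.

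Thus $K$ is torsion-free and nilpotent of class exactly two. Any two noncommuting elements of $K$ then generate a copy of the integral Heisenberg group, which has cohomological dimension three. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:perfect}
A perfect subgroup $H$ of a torsion-free one-relator group $G$ is locally free or acylindrically hyperbolic.
\end{prop}

\begin{proof}
We use induction on the length of the relator. There is nothing to prove if $G$ is free. Otherwise let $T$ be the Bass--Serre tree of the HNN extension in Proposition~\ref{prop:classical}(1), with its invariant orientation.

If $H$ fixes a vertex of $T$, then it embeds in $G_1$ and the inductive hypothesis applies. If $H$ fixes an end, then the homomorphism of Lemma~\ref{lem:trees}(2) is trivial. In that case $H$ is an ascending union of subgroups of edge stabilizers. These are free, so $H$ is locally free.

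We may therefore assume that $H$ fixes no end and contains a hyperbolic element $h$, with axis $L\subseteq T_H$. Since $H$ is nontrivial, torsion-free and perfect, it is not virtually cyclic. By Proposition~\ref{prop:MO} it suffices to find a segment of $T_H$ with trivial stabilizer in $H$. Suppose that there is none.

The exponent sum of the stable letter vanishes on the perfect group $H$. Hence the edges of $L$ do not all point in the same direction. So $L$ contains a segment $\sigma$ made of two edges that both point towards, or both point away from, their common vertex. Up to simultaneous conjugation, the stabilizers of these edges in the HNN extension are $M$ and $gMg^{-1}$, where $M$ is a Magnus subgroup of $G_1$ and $g\in G_1\setminus M$. By Proposition~\ref{prop:classical}(2), the stabilizer $C$ of $\sigma$ in $H$ is cyclic. By our supposition it is infinite cyclic.

We claim that $H$ commensurates $C$. If two $H$-translates of $\sigma$ lie in a common segment of $T_H$, then their stabilizers intersect nontrivially and so are commensurable. Let $x\in H$. All the segments $h^i\sigma$ lie on $L$, so their stabilizers are commensurable with $C$. Likewise the stabilizers of the segments $xh^j\sigma$ are commensurable with $xCx^{-1}$. Choose an end of $L$ and a different end of $xL$. The line joining these ends contains a ray of $L$ and a ray of $xL$. It therefore contains $h^i\sigma$ and $xh^j\sigma$ for suitable $i$ and $j$. It follows that $C$ and $xCx^{-1}$ are commensurable, as claimed.

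The claim contradicts Lemma~\ref{lem:comm} and Proposition~\ref{prop:classical}(3).
\end{proof}

\begin{repA}
Let $H$ be a simple subgroup of a one-relator group. Then $H$ is cyclic of prime order.
\end{repA}

\begin{proof}
Suppose that $H$ is nonabelian, and hence perfect. A countable simple group is not SQ-universal, because there are uncountably many isomorphism types of finitely generated groups. By Proposition~\ref{prop:AH}, $H$ is not acylindrically hyperbolic.

If the ambient group has torsion, this contradicts Lemma~\ref{lem:torsion}. If it is torsion-free, then $H$ is locally free by Proposition~\ref{prop:perfect}, which contradicts Lemma~\ref{lem:locfree}. So $H$ is abelian, and therefore cyclic of prime order.
\end{proof}

\section{Infinite graphs of cyclic groups}

\begin{conv}\label{conv:graph}
Until the end of the proof of Proposition~\ref{prop:infinite}, $H$ is a group acting minimally on a locally finite tree, with all vertex and edge stabilizers infinite cyclic. We write $\Gamma$ for the quotient graph of groups, $H_v$ and $H_e$ for its vertex and edge groups, and $t(e)$ for the terminal vertex of an oriented edge $e$. We fix a maximal subtree of $\Gamma$ and use it to regard these groups as subgroups of $H$.
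\end{conv}

\begin{df}
An oriented edge $e$ of $\Gamma$ is \emph{outgoing} if its interior separates $\Gamma$ and the component $\Gamma_e$ containing $t(e)$ is a tree. An outgoing edge $e$ is \emph{proper} if $H_e\ne H_{t(e)}$. An oriented edge $f$ \emph{follows} the outgoing edge $e$ if either $f=e$, or $f$ lies in $\Gamma_e$ and points away from $e$.
\end{df}

Every edge that follows an outgoing edge is itself outgoing. An outgoing edge $e$ determines a splitting
\[
H=A_e\ast_{H_e}B_e,
\]
where $B_e$ is the fundamental group of the graph of groups $\Gamma_e$, and $A_e$ is that of the other component.

\begin{lem}\label{lem:proper}
Every outgoing edge is followed by a proper edge.
\end{lem}

\begin{proof}
Suppose that no edge following $e$ is proper. By induction on the distance from $t(e)$, every vertex group of $\Gamma_e$ is contained in $H_e$. Since $\Gamma_e$ is a tree, its vertex groups generate $B_e$. Thus $B_e=H_e$ and $H=A_e$. The Bass--Serre tree of $A_e$ is then a proper $H$-invariant subtree, contrary to minimality.
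\end{proof}

\begin{lem}\label{lem:character}
For every proper edge $f$ there is a homomorphism $\theta_f\colon H\to\Q/\Z$ that is trivial on $A_f$ and nontrivial on $H_{t(f)}$.
\end{lem}

\begin{proof}
A homomorphism to $\Q$ from a nontrivial subgroup of an infinite cyclic group extends uniquely to the whole cyclic group. Starting from an isomorphism $H_f\to\Z$ and extending one vertex at a time across the tree $\Gamma_f$, we obtain a homomorphism $\lambda\colon B_f\to\Q$. It satisfies
\[
\lambda(H_f)=\Z,\qquad \lambda(H_{t(f)})=\tfrac1n\Z,\qquad\text{where } n=[H_{t(f)}:H_f]\ge2 .
\]
Define $\theta_f$ to be $\lambda$ modulo $\Z$ on $B_f$ and zero on $A_f$. The two definitions agree on $H_f$.
\end{proof}

\begin{prop}\label{prop:infinite}
In the setting of Convention~\ref{conv:graph}, suppose that $\Gamma$ is infinite. Then $H$ maps onto a free product $P\ast Q$ of abelian groups, with $P$ nontrivial and $Q$ infinite.
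\end{prop}

\begin{proof}
Killing the vertex groups maps $H$ onto the topological fundamental group of $\Gamma$. If this free group has rank at least two, then $H$ maps onto $\Z\ast\Z$ and we are done. So assume that $\Gamma$ contains at most one embedded circuit.

Since $\Gamma$ is connected, infinite and locally finite, it contains an embedded ray. Every edge sufficiently far along the ray, oriented in the direction of the ray, is outgoing. Fix such an edge $e$, with $\Gamma_e$ containing the rest of the ray. Let $P$ and $Q$ be the abelianizations of $A_e/\nc{H_e}$ and $B_e/\nc{H_e}$, where the normal closures are taken in the respective factors. Then $H$ maps onto $P\ast Q$.

We first show that $Q$ is infinite. Applying Lemma~\ref{lem:proper} to edges farther and farther along the ray shows that infinitely many proper edges $f$ follow $e$. For each of them $H_e\le A_e\le A_f$, so $\theta_f$ induces a homomorphism $Q\to\Q/\Z$. Let $f$ and $f'$ be two distinct such edges. Both point away from $e$, so after interchanging them if necessary we have $t(f)\notin\Gamma_{f'}$. Then $\theta_{f'}$ is trivial on $H_{t(f)}\le B_e$, while $\theta_f$ is not. Thus there are infinitely many homomorphisms $Q\to\Q/\Z$, and $Q$ is infinite.

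It remains to show that $P$ is nontrivial. If $\Gamma$ has a circuit, then the circuit lies outside $\Gamma_e$, and killing the vertex groups maps $A_e/\nc{H_e}$ onto $\Z$. If $\Gamma$ is a tree, then the reverse of $e$ is outgoing, and so it is followed by a proper edge $f$. The homomorphism $\theta_f$ is trivial on $H_e$ and nontrivial on $H_{t(f)}\le A_e$. In either case $P\ne1$.
\end{proof}

\begin{cor}\label{cor:GBS}
Let $H$ be a subgroup of a GBS group. Then $H$ is metabelian, or $H$ is a GBS group, or $H$ maps onto a free product $P\ast Q$ of abelian groups with $P$ nontrivial and $Q$ infinite.
\end{cor}

\begin{proof}
Let $T$ be the Bass--Serre tree of the ambient GBS group. It is locally finite, and its vertex and edge stabilizers are pairwise commensurable infinite cyclic groups. If $H$ meets one of them trivially, then it meets all of them trivially and so is free. A free group is cyclic or maps onto $\Z\ast\Z$.

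Assume now that all vertex and edge stabilizers in $H$ are infinite cyclic. If $H$ fixes a vertex, it is cyclic. If $H$ fixes an end, then the kernel in Lemma~\ref{lem:trees}(2) is an ascending union of cyclic groups, so $H$ is metabelian. Otherwise consider the minimal subtree $T_H$. If $H\backslash T_H$ is finite, then $H$ is a GBS group. If it is infinite, then Proposition~\ref{prop:infinite} applies.
\end{proof}

\section{Arbitrary subgroups of one-relator groups}

\begin{df}
Let $\mathcal C_0$ be the class of GBS groups, including $\Z$. Let $\mathcal C_{n+1}$ be the class of groups that act on a tree so that every vertex stabilizer belongs to $\mathcal C_n$ and every segment with five edges has trivial stabilizer. The tree is allowed to be a point, so $\mathcal C_n\subseteq\mathcal C_{n+1}$.
\end{df}

The following result is due to Kharlampovich and Miasnikov.

\begin{prop}\label{prop:KM}
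Every finitely generated torsion-free one-relator group $G$ is hyperbolic relative to finitely many subgroups $D_1,\dots,D_m$, each of which belongs to $\mathcal C_n$ for some $n$. The cases $m=0$ and $D_1=G$ are allowed.
\end{prop}

\begin{proof}
This is a summary of results in \cite{KM26a,KM26b}. By \cite[Theorem~A and Proposition~2.2]{KM26a}, $G$ is hyperbolic relative to finitely many finitely generated subgroups, each of which is self-peripheral in the terminology of~\cite{KM26b}.

Sections 2--5 of \cite{KM26b} construct a finite hierarchy of splittings of each such subgroup, ending in GBS groups. Finiteness is their Proposition~4.1. The upper levels are given by their Theorem~4.1, whose forest hypothesis is the subject of their Section~5, and the last level by their Theorem~3.1. The fixed subtree of a nontrivial element has diameter at most two at the upper levels, by the proof of their Theorem~4.1. It has diameter at most four at the last level, by their Lemma~3.2.
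\end{proof}

\begin{repC}
Let $H$ be a subgroup of a one-relator group. Then at least one of the following holds:
\begin{enumerate}
\item $H$ is metabelian;
\item $H$ is a GBS group;
\item $H$ is acylindrically hyperbolic;
\item $H$ maps onto a free product $P\ast Q$ of abelian groups, with $P$ nontrivial and $Q$ infinite.
\end{enumerate}
In particular, if $H$ is not finitely generated, then $H$ is metabelian or has an acylindrically hyperbolic quotient.
\end{repC}

\begin{proof}
By Lemma~\ref{lem:torsion} we may assume that the ambient group is finitely generated and torsion-free. We may also assume that $H$ is neither cyclic nor acylindrically hyperbolic.

By Proposition~\ref{prop:KM} and Lemma~\ref{lem:relhyp}, $H$ embeds in a group of the class $\mathcal C_n$ for some $n$. Choose $n$ as small as possible. If $n>0$, then by Lemma~\ref{lem:acyl} $H$ fixes a vertex of the corresponding tree. It then embeds in a group of the class $\mathcal C_{n-1}$, contrary to the choice of $n$. Hence $H$ embeds in a GBS group, and Corollary~\ref{cor:GBS} gives one of the alternatives (1), (2) and (4).

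For the last assertion, note that GBS groups are finitely generated and that the free product in~(4) is acylindrically hyperbolic.
\end{proof}

\section{Applications to SQ-universality and bounded cohomology}

\begin{repB}
Every subgroup of a one-relator group is either metabelian or SQ-universal.
\end{repB}

\begin{proof}
Let $H$ be a non-metabelian subgroup, and apply Theorem~\ref{thm:C}. In cases (3) and (4), $H$ has an acylindrically hyperbolic quotient, so it is SQ-universal by Proposition~\ref{prop:AH}.

In case (2) we use a theorem of Button and Kropholler~\cite[Theorem~3.2]{BK16}: a GBS group is SQ-universal unless it is infinite cyclic or isomorphic to $BS(1,n)=\langle a,t\mid tat^{-1}=a^n\rangle$ for some $n\ne0$. These exceptions are metabelian.
\end{proof}

\begin{rem}
A countable SQ-universal group has continuum many normal subgroups, since each quotient has only countably many finitely generated subgroups. Thus a subgroup of a one-relator group with only countably many normal subgroups is metabelian. This applies, for instance, to any subgroup satisfying the ascending chain condition on normal subgroups.
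\end{rem}

\begin{repD}
Let $H$ be a non-metabelian subgroup of a one-relator group. Then $\QH(H)$ is infinite-dimensional. In particular, no nontrivial subgroup of a one-relator group is uniformly perfect.
\end{repD}

\begin{proof}
In cases (3) and (4) of Theorem~\ref{thm:C}, the first assertion follows from Proposition~\ref{prop:AH}. In case (2), $H$ is finitely generated, and it is non-amenable by Theorem~\ref{thm:B}. For such subgroups \cite[Theorem~C]{NB26} states that the kernel of $H_b^2(H;\R)\to H^2(H;\R)$ is infinite-dimensional. This kernel is isomorphic to $\QH(H)$.

A nontrivial perfect group is not metabelian. If every element of a group is a product of a bounded number of commutators, then every homogeneous quasimorphism on it is bounded, and hence zero. This gives the second assertion.
\end{proof}

\end{document}
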